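# Logarithmic vector fields of Linial arrangements and the Abe–Faenzi–Vallès conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The characteristic polynomials of Linial arrangements and their relatives satisfy a shift identity and a functional equation. Following a question of Yoshinaga, Abe, Faenzi and Vallès made a four-part conjecture that lifts these identities to free resolutions of logarithmic modules. We prove the whole conjecture in type A, in every rank, with explicit generators and Betti numbers. For every root system we prove its shift and duality statements for all but finitely many values of the shift parameter, and extend them to logarithmic $p$-forms. We show that its statement on projective dimension is false in type $F_4$.

## 1. Introduction

We work over $\mathbb C$. Let $\Phi\subset V^*$ be an irreducible reduced crystallographic root system of rank $\ell$, with Weyl group $W$ and Coxeter number $h$. For integers $a\ge-1$ and $b=a+j$, put
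$$\mathcal A^{[-a,b]}=\bigl\{\{\alpha=c\}:\alpha\in\Phi^+,\ c\in\mathbb Z,\ -a\le c\le b\bigr\}.$$
The cases $j=0$ and $j=1$ are the extended Catalan and Shi arrangements. The case $a=-1$ gives the extended Linial arrangements. For $j\geq1$ the characteristic polynomials satisfy
$$\begin{aligned}\chi(\mathcal A^{[-a-1,b+1]},t)&=\chi(\mathcal A^{[-a,b]},t-h),\\ \chi(\mathcal A^{[-a,b]},h(a+b+1)-t)&=(-1)^\ell\chi(\mathcal A^{[-a,b]},t).\end{aligned}\tag{1}$$
This is due to Postnikov–Stanley [PS] in type A, Athanasiadis [At] in the classical types, and Yoshinaga [Y18] in general.

Let $S=\mathbb C[V][z]$. For an affine arrangement $\mathcal A$, define
$$D(\mathcal A)=\{\theta\in S\otimes V:\theta(\alpha)\in(\alpha-cz)S\text{ for all }\{\alpha=c\}\in\mathcal A\},$$
graded by the degree of the coefficients. This is the usual module $D_0$ of the cone over $\mathcal A$. Its dual $\Omega(\mathcal A)=\operatorname{Hom}_S(D(\mathcal A),S)$ is the module of logarithmic 1-forms. Let $D^p$ and $\Omega^p$ be the reflexive hulls of their $p$-th exterior powers. By the Solomon–Terao formula [OT], the Hilbert series of the modules $D^p$ determine $\chi$. We write $M(s)_d=M_{s+d}$.

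Yoshinaga asked whether the identities (1) come from isomorphisms of modules (see [Y14]). Abe, Faenzi and Vallès showed that they do not, and proposed the following replacement.

**Conjecture** [AFV, Conjecture 1]. Let $a\ge0$, $j\ge1$, $b=a+j$ and $\mathcal A=\mathcal A^{[-a,b]}$.

- **(i)** $D(\mathcal A)$ and $D(\mathcal A^{[-a-1,b+1]})(h)$ have the same graded Betti numbers.
- **(ii)** $D(\mathcal A)$ and $\Omega(\mathcal A)(-h(a+b+1))$ have the same graded Betti numbers.
- **(iii)** $\operatorname{pd}D(\mathcal A)=\min(\ell-1,j-1)$.
- **(iv)** In type A, $D(\mathcal A)$ has a linear resolution.

**Previous results.** The case $j=1$ is Yoshinaga's freeness theorem [Y04], and type $A_2$ was proved in [AFV]. Abe and Faenzi [AF] recently proved (iii) for simply laced $\Phi$ and $j=2$. They also found the resolution for $A_3$ with $j=2$, and for $B_2$. To my knowledge, the resolution was not known for general $a$ in any case with $\ell\ge3$ and $j\ge3$.

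We prove three theorems.

**Theorem A.** Let $\Phi=A_{n-1}$, $a\ge-1$, $j\ge1$ and $b=a+j\ge1$. Both $D(\mathcal A^{[-a,b]})$ and $\Omega(\mathcal A^{[-a,b]})(-n(a+b+1))$ have a minimal free resolution with $m$-th term $S(-d-m)^{\beta_m}$, where
$$d=(n-1)b+a+1,\qquad \beta_m=\binom{j-1}{m}\binom{n+j-m-2}{j},$$
for $0\le m\le\min(n-2,j-1)$. Thus all four parts of the conjecture hold in type A, and they hold for the extended Linial arrangements as well.

**Theorem B.** Fix any $\Phi$, any $j\ge1$ and any $p$. There is an $a_0$ such that the modules
$$D^p(\mathcal A^{[-a,a+j]})\bigl(ph(a+1)\bigr),\qquad \Omega^p(\mathcal A^{[-a,a+j]})\bigl(-ph(a+j)\bigr)\qquad(a\ge a_0)$$
all have the same graded Betti numbers. They are fibres of a single flat family over a Zariski open subset of the affine line. In particular, (i) and (ii) hold for all $a\ge a_0$.

**Theorem C.** For $\Phi=F_4$ and every $a\ge-1$, we have $\operatorname{pd}D(\mathcal A^{[-a,a+2]})\ge2$. Hence (iii) is false in general, and so is its special case [AF, Conjecture 1.2].

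The proof of Theorem B gives no explicit $a_0$. Outside type A, I do not settle (i) and (ii) for $a<a_0$.

**Methods.** Lazar and Wachs [LW] identified the homogenized Linial arrangement with the graphic arrangement of a staircase Ferrers graph. Our starting point is the vertex cover ideal of that graph, which specializes to the ideal $I_{0,1}$ below. We place it in a family $I_{a,b}$ with linear resolutions, and show that both $D$ and $\Omega$ arise as cokernels of a difference operator on this family.

Producing logarithmic vector fields by discrete integration is an idea of Suyama and Yoshinaga [SY], who used it in the free cases, following Bandlow and Musiker. Theorem B rests on a wall-crossing formula that extends properties of the simple-root bases of Abe and Terao [AT] to all affine walls.

## 2. A family of fractional ideals

Fix $n\ge2$. Let $R=\mathbb C[x_1,\dots,x_n,z]$, let $t$ be a further variable, and put $y_l=t-x_l$. A bar denotes setting $z=0$. For integers $u\le v$, put
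$$[l;u,v]=\prod_{u\le r<v}(y_l-rz),\qquad [l;v,u]=[l;u,v]^{-1}.$$

In this section $a,b$ are arbitrary integers with $j=b-a\ge0$. For each integer sequence
$$0=q_1\le q_2\le\dots\le q_{n+1}=j,$$
define
$$g_q=\prod_{l=1}^n[l;\,q_{l+1}-b,\,q_l].$$
This is a rational function of degree $nb-j$. Let $I_{a,b}$ be the $R[t]$-module generated by the $g_q$. If $2\le l\le n$, $q_l>q_{l-1}$, and $q'$ is obtained by lowering $q_l$ by one, then
$$\bigl(y_{l-1}-(q_l-1-b)z\bigr)\,g_q=\bigl(y_l-(q_l-1)z\bigr)\,g_{q'}.\tag{2}$$

For nonempty $T\subseteq\{1,\dots,n\}$, let $\operatorname{ord}_T$ denote the order of vanishing along $\{y_l=0:l\in T\}$.

**Lemma 1.**

(a) $I_{a,b}$ has a linear resolution over $R[t]$, with Betti numbers
$$\gamma_m(j)=\binom{n-1}{m}\binom{n+j-m-1}{n-1}.$$

(b) Setting $z=0$ identifies $I_{a,b}/zI_{a,b}$ with
$$\bar I_{a,b}=\{g\in\mathbb C[t,y_1^{\pm1},\dots,y_n^{\pm1}]:\operatorname{ord}_Tg\ge b|T|-j\text{ for all }T\}.$$

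*Proof.* We use linear quotients [HT]. Dividing the $g_q$ by $\prod_l[l;-a,0]$ gives polynomials. Let $J$ be the ideal they generate. Their reductions are the monomials $\prod_l y_l^{j-c_l}$, where $c_l=q_{l+1}-q_l$. Let $\bar J$ be the ideal of these monomials. Filter both ideals by adding one generator at a time, in lexicographic order of $q$.

Put $\nu(q)=\#\{l<n:c_l>0\}$. By (2), the cyclic quotient of $J$ at step $q$ is killed by $\nu(q)$ independent linear forms. These reduce to the variables $y_l$ with $l<n$ and $c_l>0$.

For $\bar J$, these variables generate the whole annihilator. Indeed, suppose $q'$ precedes $q$ and first differs from it in position $l+1$. Then $c'_l<c_l$, so $y_l$ is one of these variables and has a larger exponent in the monomial of $q'$ than in that of $q$.

The Hilbert series therefore satisfy, coefficientwise,
$$H_J(s)\le \frac{H_{\bar J}(s)}{1-s}\le\frac{H_{J/zJ}(s)}{1-s}=H_J(s).$$
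Hence $J/zJ=\bar J$, and each step of the filtration of $J$ is resolved by a Koszul complex on $\nu(q)$ linear forms. The horseshoe lemma gives a linear resolution with Betti numbers $\sum_q\binom{\nu(q)}m=\gamma_m(j)$.

Finally, the reduction of $I_{a,b}$ is generated by the monomials $\prod y_l^{b-c_l}$ with $c_l\ge0$ and $\sum c_l=j$. It contains $\prod y_l^{e_l}$ exactly when $\sum_l\max(0,b-e_l)\le j$. This is the condition in (b). ∎

Define
$$\Delta F=\frac{F(t)-F(t-z)}{z}.$$
This operator acts on the localization of $R[t]$ at all the forms $y_l-rz$. There it has kernel $R$ and reduces to $\partial_t$ modulo $z$. It maps $R[t]$ onto $R[t]$.

**Lemma 2.** If $j\ge1$, then $I_{a+1,b}\subseteq I_{a,b}$ and $\Delta I_{a+1,b}\subseteq I_{a,b}$.

*Proof.* Let $G$ be the generator of $I_{a+1,b}$ indexed by $q$, so $q_{n+1}=j-1$. Let $q^{(l)}$ be obtained by adding one to $q_{l+1},\dots,q_{n+1}$. Then $G$ is a linear form times $g_{q^{(n)}}$.

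We have $\Delta[l;u,v]=(v-u)[l;u+1,v]$, so the discrete product rule gives
$$\Delta G=\sum_{l=1}^n(b+q_l-q_{l+1})\,g_{q^{(l)}}.$$
For $f\in R[t]$, use $\Delta(fG)=(\Delta f)G+f(t-z)\Delta G$. ∎

Call a graded $R[t]$-module $I$ *standard of degree $e$* if:

- it has a linear resolution and is finitely generated in degree $e$;
- it is free of rank one near the point $(x,z,t)=(0,0,1)$;
- it is equipped with a graded $R[t]$-linear surjection $\epsilon:I\to t^e\mathbb C[t]$, where $x$ and $z$ act by zero on the target.

The module $I_{a,b}$ is standard of degree $nb-j$, with $\epsilon$ given by setting $x=z=0$.

**Lemma 3.** Let $I$ and $I'$ be standard of degrees $e$ and $e+1$, with Betti numbers $\gamma_m(j)$ and $\gamma_m(j-1)$. Let $\delta:I'\to I$ be $R$-linear of degree $-1$, with $\epsilon\delta=\frac{d}{dt}\epsilon$. Put $M=\operatorname{coker}\delta$.

(a) If $e\ge0$ and $\delta$ is injective, then $M$ has a linear resolution over $R$, starting in degree $e$, with Betti numbers $\beta_m$.

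(b) Suppose $e\le-2$ and $\ker\delta$ is freely generated over $R$ by one element of degree zero, which $\epsilon$ sends to $1$. Then $M$ has the Betti numbers in (a), together with one further generator in degree $-1$.

*Proof.* Tensor the linear resolution of $I$ over $R$ with $\mathbb C$. Each differential becomes $t$ times a constant matrix. The complex therefore splits into copies of $\mathbb C[t]$ and of $\mathbb C[t]\xrightarrow{t}\mathbb C[t]$. Evaluating at $t=1$ shows that there is exactly one summand of the first kind, in homological degree zero.

Thus $\operatorname{Tor}^R_m(I,\mathbb C)$ is concentrated in degree $e+m$ for $m\ge1$. In degrees above $e$, the map $\epsilon$ identifies $\operatorname{Tor}^R_0(I,\mathbb C)$ with $t^e\mathbb C[t]$. The analogous statements hold for $I'$. In case (b), dividing $I'$ by $\ker\delta$ removes the class of $1$ from $\operatorname{Tor}_0$ and leaves the higher Tor groups unchanged.

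Now use the long exact sequence of
$$0\to(I'/\ker\delta)(1)\to I\to M\to0.$$
In degrees above $e$, the map on $\operatorname{Tor}_0$ is $d/dt$. It is bijective in case (a), and injective with cokernel $\mathbb Ct^{-1}$ in case (b). Apart from this one class, $\operatorname{Tor}^R_m(M,\mathbb C)$ therefore vanishes in degrees above $e+m$. It vanishes in degrees below $e+m$ because $M_{<e}=0$.

Comparing Hilbert series, the Betti numbers $\beta'_m$ of the linear part satisfy
$$\beta'_m+\beta'_{m-1}=\gamma_m(j)-\gamma_m(j-1)=\dim\bigl(\Lambda^m\mathbb C^{n-1}\otimes\operatorname{Sym}^{j-m}\mathbb C^{n-1}\bigr).$$
By Pieri's rule, $\beta'_m$ is the dimension of the irreducible $GL_{n-1}$-module of hook shape $(j-m,1^m)$. This dimension is $\beta_m$. ∎

We will identify these cokernels using the following criterion.

**Lemma 4.** Let $E\subseteq G$ and $M$ be finitely generated graded $R$-modules, with $z$ a nonzerodivisor on $G$. Let $\sigma:M\to E$ be homogeneous. Suppose that $\sigma$ is surjective after setting $z=1$, and that $M/zM\to G/zG$ is injective. Then $\sigma$ is bijective.

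*Proof.* If $\sigma(u)=zv$ with $v\in G$, then $u=zu'$ for some $u'$, and $v=\sigma(u')$. Taking $v=0$ gives $\ker\sigma=z\ker\sigma$, so the kernel is zero. The same observation shows that $\operatorname{coker}\sigma$ has no $z$-torsion. By the first hypothesis it is killed by a power of $z$, so it is zero. ∎

## 3. Proof of Theorem A

Let $a,b,j$ be as in Theorem A, and write $D,\Omega$ for the two modules. Put
$$\widehat D=\{f\in R^n:\ x_i-x_k-cz\ \text{divides}\ f_i-f_k\ \text{ for } i<k,\ -a\le c\le b\}.$$
With $\mathbf 1=(1,\dots,1)$, we have $\widehat D/R\mathbf 1=D\otimes_SR$. This module has the same Betti numbers as $D$.

### 3.1. Zero sets and gluing

In this subsection set $z=1$. At a point $(x,t)$, put $r_l=t-x_l$. Call $(i,k)$ a *pair* at this point if
$$i<k,\qquad r_i,r_k\in\mathbb Z,\qquad r_i<0\le r_k,\qquad r_k-r_i\le b.$$

Near any point, a polynomial $g_q$ is a unit times a squarefree monomial in the local coordinates $y_l-r_l$. Hence any set of polynomial $g_q$ generates a radical ideal. Its zero set is locally a union of coordinate subspaces.

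**Lemma 5.** Let $0\le a'\le b$. The zero set of $I_{a',b}$ consists of the points at which there is a pair or some $r_l\in\{-a',\dots,-1\}$.

*Proof.* The $l$-th factor of $g_q$ vanishes exactly when $r_l$ is an integer in $[q_{l+1}-b,q_l)$. This interval contains $\{-a',\dots,-1\}$.

Suppose $(i,k)$ is a pair. If $r_k<q_k$, the $k$-th factor vanishes. Otherwise $r_i\ge q_k-b\ge q_{i+1}-b$, and the $i$-th factor vanishes.

Conversely, suppose neither condition holds. For $l\le n$, put
$$q_l=\max\bigl(\{0\}\cup\{r_i+b+1:\ i<l,\ r_i\in\mathbb Z_{<0}\}\bigr).\tag{3}$$
This sequence is nondecreasing and bounded by $b-a'$. Every negative integer $r_l$ satisfies $r_l<q_{l+1}-b$. Since there is no pair, every nonnegative integer $r_l$ satisfies $r_l\ge q_l$. So $g_q$ does not vanish at the point. ∎

Call an index $l$ *single* if $r_l\in\{-a-1,\dots,-1\}$, and *active* if it is single or belongs to a pair. The points with an active index form the zero set $Z$ of $I_{a+1,b}$.

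**Lemma 6.** For each $f\in\widehat D$ there is a polynomial $F$ with $F(x,t)=f_l(x)$ whenever $l$ is active at $(x,t)$.

*Proof.* We have $f_i(x)=f_k(x)$ whenever $i<k$ and $r_k-r_i$ is an integer in $[-a,b]$. This applies to the two members of a pair, and to any two single indices. Two cases remain.

- Take pairs $(i,k)$ and $(i',k')$ with $i<i'$. If $r_i<r_{i'}$, then $1\le r_{i'}-r_i\le b$. Otherwise $(i,k')$ is a pair.
- Take a single index $l$ and a pair $(i,k)$ with $i$ not single, so $r_i<r_l$. If $i<l$, then $1\le r_l-r_i\le b$. If $l<i$, then $(l,k)$ is a pair.

Thus all active indices give the same value $f_l(x)$. This defines a function on $Z$ that is polynomial on each component. On a union of coordinate subspaces, a function that is regular on each component is regular. So our function is regular on $Z$, and it extends to a polynomial. ∎

### 3.2. Vector fields for $a\ge0$

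For $g\in I_{a,b}$, choose $F\in R[t]$ with $\Delta F=g$ and put
$$\sigma(g)=\bigl(F(x_1-z),\dots,F(x_n-z)\bigr)\in R^n/R\mathbf 1.$$

To see that this lies in $\widehat D/R\mathbf 1$, set $z=1$ and $x_i-x_k=c$, with $i<k$ and $-a\le c\le b$. The difference of the $i$-th and $k$-th entries is
$$\sum_{r=0}^{c-1}g(x_k+r)\quad(c\ge0),\qquad-\sum_{r=c}^{-1}g(x_k+r)\quad(c<0).$$
Every term vanishes by Lemma 5. Elements of $I_{a+1,b}$ vanish at $t=x_l-z$, so we obtain a map of degree one,
$$\sigma:I_{a,b}/\Delta I_{a+1,b}\longrightarrow\widehat D/R\mathbf 1.$$
We apply Lemma 4 with $G=R^n/R\mathbf 1$.

*Surjectivity at $z=1$.* Given $f$, take $F$ from Lemma 6. Then $F(x_l-1)=f_l$ for all $l$.

At any zero $(x,t)$ of $I_{a,b}$, some index is active at both $(x,t)$ and $(x,t-1)$. This is clear if some $r_l\in\{-a,\dots,-1\}$. If $(i,k)$ is a pair at $(x,t)$, then at $(x,t-1)$ either it is still a pair or $k$ is single. Hence $\Delta F$ vanishes on the zero set of the radical ideal $I_{a,b}$. So $\Delta F\in I_{a,b}$ and $\sigma(\Delta F)=f$.

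*Injectivity modulo $z$.* Suppose $g\in\bar I_{a,b}$ maps to zero. Then $g=\partial_tF$ for a polynomial $F$ with $F(x_l)=0$ for every $l$. For $l\in T$ we have $F=\int_{x_l}^tg$, so
$$\operatorname{ord}_TF\ge\operatorname{ord}_Tg+1\ge b|T|-(j-1).$$
By Lemma 1(b), $F\in\bar I_{a+1,b}$.

Thus $\sigma$ is bijective. Lemma 3(a) gives the stated resolution, starting in degree $nb-j+1=d$.

### 3.3. Vector fields for $a=-1$

Here $j=b+1\ge2$, and $I=I_{-1,b}$ contains functions with poles. We replace it by a module with the same Betti numbers. Put
$$A_l=\prod_{i<l}\prod_{c=1}^b(x_l-x_i+cz),\qquad B_l=\prod_{k>l}\prod_{c=1}^b(x_l-x_k-cz).$$

A generator $g_q$ is a polynomial unless $q$ jumps from $q_l=0$ to $q_{l+1}=j$ for some $l$. In that case its only pole is a simple pole at $t=x_l$, with residue $A_lB_l$. Let $I^+=I\cap R[t]$ and $e=nb-j\ge0$. Taking residues gives an exact sequence
$$0\to I^+\to I\to U\to0,\qquad U=\bigoplus_l(R[t]/y_l)(-e).\tag{4}$$

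By (2), $y_l$ times the generator with a pole at $x_l$ is a multiple of a polynomial generator. Thus the polynomial $g_q$ generate $I^+$. Since $\operatorname{pd}U=1$, the higher Tor groups of $I^+$ embed in those of $I$. Hence $I^+$ has a linear resolution.

Define
$$\widetilde I=\{(g,u)\in I^+\oplus R^n(1):\ u_l\in A_lR,\ \ zg(x_l)-u_l\in B_lR\ \text{ for all }l\},$$
where $t$ acts on $u_l$ as $x_l$. If $g_q$ is a polynomial and $g_q(x_l)\ne0$, then $q_l=0$ or $q_{l+1}=j$. Accordingly $A_l$ or $B_l$ divides $g_q(x_l)$. So $\widetilde I\to I^+$ is onto. Since $A_l$ and $B_l$ are coprime, we obtain
$$0\to U\to\widetilde I\to I^+\to0.\tag{5}$$
It follows that $\widetilde I$ is standard of degree $e$, with the same Betti numbers as $I$.

For $F\in I_{0,b}$, Lemma 5 gives $A_l\mid F(x_l)$ and $B_l\mid F(x_l-z)$. Hence
$$\delta F=\bigl(\Delta F,(F(x_l))_l\bigr)$$
defines an injection $I_{0,b}\to\widetilde I$ to which Lemma 3(a) applies.

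For $(g,u)\in\widetilde I$, choose a polynomial $F$ with $\Delta F=g$ and put $f_l=F(x_l)-u_l$. Then
$$f_l\equiv F(x_l)\pmod{A_l},\qquad f_l\equiv F(x_l-z)\pmod{B_l}.$$
At $z=1$ and $x_i-x_k=c$, with $i<k$ and $1\le c\le b$, this gives
$$f_i-f_k=\sum_{r=1}^{c-1}g(x_k+r).$$
The argument of Lemma 5 shows that every polynomial $g_q$ vanishes wherever there is a pair with $r_k\ge1$. So the sum is zero, and $(g,u)\mapsto f$ induces a map
$$\sigma:\operatorname{coker}\delta\to\widehat D/R\mathbf 1.$$
We again check the hypotheses of Lemma 4.

*Surjectivity at $z=1$.* Given $f$, take $F$ from Lemma 6 and put $u_l=F(x_l)-f_l$. Then $A_l\mid u_l$, and $B_l$ divides $(\Delta F)(x_l)-u_l=f_l-F(x_l-1)$. It remains to show that $\Delta F\in I^+$. Since $I^+$ is radical, it suffices to find, at each zero $(x,t)$ of $I^+$, an index active at both $(x,t)$ and $(x,t-1)$.

There is a pair at $(x,t)$, because $I_{0,b}\subseteq I^+$. If some pair has $r_k\ge1$, it is also a pair at $(x,t-1)$, and we are done.

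Otherwise let $k$ be the least second member of a pair, so $r_k=0$. Define $q_l$ by (3) for $l\le k$, and put $q_l=j$ for $l>k$. Since $1\le q_k\le b$, the function $g_q$ is a polynomial. Its factors of index less than $k$ are nonzero at the point, as in Lemma 5. So is its $k$-th factor $[k;1,q_k]$. Hence a factor of index $l>k$ vanishes, which means $r_l\in\{1,\dots,b\}$. Then $(k,l)$ is a pair at $(x,t-1)$, and $k$ is active at both points.

*Injectivity modulo $z$.* The modules in (4) and (5) have no $z$-torsion. With Lemma 1(b), this shows that $\widetilde I/z\widetilde I$ embeds in $\bar R[t]\oplus\bar R^n$.

Suppose an element $(g,u)$ of this reduction maps to zero. Then $g=\partial_tF$ with $F(x_l)=u_l$ for all $l$. Each $u_l$ is divisible by the coprime polynomials $\bar A_l$ and $\bar B_l$. For $l\in T$, this gives
$$\operatorname{ord}_Tu_l\ge b(|T|-1)=b|T|-(j-1).$$
The same bound holds for $F=u_l+\int_{x_l}^tg$. So $F\in\bar I_{0,b}$, and $(g,u)$ is its image under $\delta$.

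Thus $\sigma$ is bijective, and Lemma 3(a) gives the resolution.

### 3.4. Logarithmic forms

Let $a\ge-1$. Let $\widehat\Omega$ consist of the rational forms $\sum\omega_l\,dx_l$ with the following properties:

- the only poles are simple poles along the hyperplanes $x_i-x_k=cz$ of the arrangement;
- along such a hyperplane, $\omega_i+\omega_k$ and all $\omega_l$ with $l\ne i,k$ are regular.

Then $\widehat\Omega\cong(\Omega\otimes_SR)\oplus R$.

Put $I=I_{-b-1,-a-1}$ and $I'=I_{-b,-a-1}$. The generators of $I$ are
$$g_q=\prod_{l=1}^n\ \prod_{r=q_l}^{q_{l+1}+a}(t-x_l-rz)^{-1}.$$
They have degree $e=-n(a+1)-j\le-2$. The generators of $I'$ are also reciprocals of polynomials, so $1\in I'$. Thus Lemma 3(b) applies to $M=I/\Delta I'$.

For $g\in I$, define
$$\rho(g)=\sum_l\Bigl(\sum_{r\in\mathbb Z}\operatorname{Res}_{t=x_l+rz}g\,dt\Bigr)dx_l.$$
For $i<k$, poles $x_i+rz$ and $x_k+r'z$ of $g_q$ coincide on the hyperplane $x_i-x_k=(r'-r)z$. It belongs to the arrangement, since $-a\le r'-r\le b$.

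A sum of residues over a set of poles is a contour integral, so it is regular wherever those poles stay apart from the others. Each individual residue has at most a simple pole along each hyperplane of the arrangement. Hence $\rho(g)\in\widehat\Omega$. The contour integral also shows that $\rho(g)$ reduces modulo $z$ to $\sum_l(\operatorname{Res}_{t=x_l}\bar g\,dt)\,dx_l$.

Since $\rho\Delta=0$, we obtain a map $\rho:M\to\widehat\Omega$ of degree one. We apply Lemma 4 with $G=Q^{-1}R^n$, where $Q$ is the product of the defining forms $x_i-x_k-cz$.

*Surjectivity at $z=1$.* Work in the local ring of a point $x^0$, with coordinates $\xi=x-x^0$. The hyperplanes through $x^0$ have equations $\xi_i=\xi_k$ and form the edges of a graph.

Let $T$ be a nonempty clique of this graph. Choose $t_0$ so that the numbers $r_l=t_0-x_l^0$, for $l\in T$, are integers with minimum zero. Then $-a\le r_k-r_i\le b$ for $i<k$ in $T$, and in particular $r_l\le b$. For $l\le n$, put
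$$q_l=\max\bigl(\{0\}\cup\{r_i-a:\ i\in T,\ i<l\}\bigr).$$
Then $q_l\le j$, and $q_l\le r_l\le q_{l+1}+a$ for $l\in T$. Hence $\prod_{l\in T}(t-x_l-r_l)^{-1}$ is a multiple of $g_q$. Its image under $\rho$ is
$$\omega_T=\sum_{l\in T}\frac{dx_l}{\prod_{i\in T\setminus l}(\xi_l-\xi_i)}.$$

We show that these forms generate the local module (compare the study of graphic arrangements in [AM]). Let $\omega$ be logarithmic, and let $k$ be the largest index with $\omega_k\ne0$. Then $\omega_k$ has poles only along the forms $\eta_i=\xi_k-\xi_i$, where $i$ runs over the set $N$ of neighbours of $k$ smaller than $k$.

Suppose $i,i'\in N$ are not adjacent. At the generic point of $\eta_i=\eta_{i'}=0$, the functions $\omega_k+\omega_i+\omega_{i'}$, $\eta_i\omega_i$ and $\eta_{i'}\omega_{i'}$ are regular. Therefore
$$\omega_k\prod_{l\in N}\eta_l\in(\eta_i,\eta_{i'}).$$
The intersection of these prime ideals is generated by the products $\prod_{l\in N\setminus T}\eta_l$, where $T\subseteq N$ is a clique, possibly empty. So subtracting a combination of the forms $\omega_{T\cup\{k\}}$ makes $\omega_k$ zero and leaves the later coefficients zero. Induction on $k$ proves surjectivity.

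*Injectivity modulo $z$.* Suppose all residues of $g\in\bar I$ vanish. Then $g=\partial_tF$ for a rational function $F$. Normalize $F$ so that its expansion at $t=\infty$ has constant term zero. That expansion then has coefficients in $\bar R$. Clearing the poles in $t$ shows that $F\in\bar R[t,y_1^{-1},\dots,y_n^{-1}]$. By Lemma 1(b), we must prove
$$\operatorname{ord}_TF\ge-(a+1)|T|-(j-1).$$
The right side is at most zero, so we may assume $\operatorname{ord}_TF<0$.

Fix $l\in T$ and use the coordinates $y_l,x_1,\dots,x_n$, in which $\partial_t=\partial/\partial y_l$. The denominator of the initial form of $F$ for $\operatorname{ord}_T$ is monic in $y_l$, up to a factor of order zero. If this initial form were independent of $y_l$, comparing leading coefficients in $y_l$ would show that its order is nonnegative. So it depends on $y_l$. Hence $\operatorname{ord}_Tg=\operatorname{ord}_TF-1$, which gives the required bound.

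Thus $M(-1)\cong\widehat\Omega$. The extra generator in Lemma 3(b) accounts for the summand $R$. So $\Omega$ has a linear resolution with Betti numbers $\beta_m$, starting in degree $e+1=d-n(a+b+1)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Now $\Phi$ is arbitrary. Put $\bar S=S/zS$. An *affine root* is a form $\gamma=\alpha+cz$ with $\alpha\in\Phi$ and $c\in\mathbb Z$. Setting $z=1$ makes it an affine function on the real form of $V$.

For an open alcove $C$ and $k\ge1$, let $\operatorname{Shi}_k(C)$ consist of the zero sets of the affine roots $\gamma$ with $|\gamma|<k$ on $C$. For the fundamental alcove $C_0$, this is $\mathcal A^{[1-k,k]}$. The others are its images under the affine Weyl group.

We use two known facts.

1. $D(\operatorname{Shi}_k(C))$ has a basis in degree $kh$ [Y04]. By Ziegler's theorem [Z], setting $z=0$ sends it to a basis of
$$D(\Phi,2k)=\{\theta\in\bar S\otimes V:\alpha^{2k}\mid\theta(\alpha)\text{ for all }\alpha\in\Phi\}.$$
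2. There is a $W$-equivariant isomorphism $\Xi:V\to D(\Phi,2k)_{kh}$ ([Y02]; see [AT, Proposition 3.1]).

If $\alpha(v)=0$, then $\Xi(v)(\alpha)$ changes sign under the reflection $s_\alpha$, so it is divisible by $\alpha^{2k+1}$. This divisibility fails for the element $\prod_{\beta>0}\beta^{2k}\otimes\alpha^\vee$ of $D(\Phi,2k)$, so it must fail for $\Xi(\alpha^\vee)$. Also, $\Xi(\alpha^\vee)$ changes sign under $s_\alpha$, so its components along $\ker\alpha$ are divisible by $\alpha$. Thus
$$\alpha^{2k+1}\nmid\Xi(\alpha^\vee)(\alpha),\qquad\alpha\mid\Xi(\alpha^\vee).\tag{6}$$

Let $\Theta_C:V\to D(\operatorname{Shi}_k(C))_{kh}$ be the unique lift of $\Xi$, viewed as a square matrix over $S$. For $\gamma=\alpha+cz$, put
$$Y_\gamma(\kappa)=\frac{\gamma+\kappa z\,s_\alpha}{\gamma+\kappa z}.$$
This is Yang's R-matrix in the reflection representation. It is symmetric for the invariant form on $V$, and $Y_\gamma(\kappa)^{-1}=Y_\gamma(-\kappa)$.

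**Proposition 7 (wall crossing).** Let $C,C'$ be adjacent alcoves with common wall $\gamma=0$, where $\gamma<0$ on $C$. Then
$$\Theta_{C'}=\Theta_C\,Y_\gamma(k).$$

*Proof.* Passing from $C$ to $C'$ removes the hyperplane $\gamma=-k$ and adds the hyperplane $\gamma=k$. Put $T=\Theta_C^{-1}\Theta_{C'}$.

Multiplication by $\gamma+kz$ maps $D(\operatorname{Shi}_k(C'))$ into $D(\operatorname{Shi}_k(C))$. So $(\gamma+kz)T$ is a matrix of linear forms. Modulo $z$ it equals $\alpha\cdot\mathrm{id}$, because both bases lift $\Xi$. The same reasoning applies to $(\gamma-kz)T^{-1}$. Hence there are constant matrices $X,X'$ with
$$T=\frac{\gamma+kzX}{\gamma+kz},\qquad T^{-1}=\frac{\gamma+kzX'}{\gamma-kz}.$$
Multiplying gives $X'=-X$ and $X^2=1$. By Saito's criterion [OT], $\det T$ is a constant multiple of $(\gamma-kz)/(\gamma+kz)$. So $-1$ is a simple eigenvalue of $X$.

The affine reflection in the wall exchanges the two arrangements. By uniqueness of lifts, it sends $\Theta_C(v)$ to $\Theta_{C'}(s_\alpha v)$, and conversely. Therefore replacing $\gamma$ by $-\gamma$ and conjugating by $s_\alpha$ turns $T$ into $T^{-1}$. This says that $X$ commutes with $s_\alpha$, so $X\alpha^\vee=\pm\alpha^\vee$.

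If $X\alpha^\vee=\alpha^\vee$, then $\Theta_C(\alpha^\vee)=\Theta_{C'}(\alpha^\vee)$ is tangent to $2k+1$ parallel hyperplanes. This contradicts (6). So $X\alpha^\vee=-\alpha^\vee$, and $X$ is the identity on the invariant complement $\ker\alpha$. Thus $X=s_\alpha$. ∎

We now prove a more general form of Theorem B. For any finite set $E$ of affine roots, define the symmetric difference
$$\mathcal A_k(E)=\operatorname{Shi}_k(C_0)\ \triangle\ \bigl\{\{\gamma=k\}:\gamma\in E\bigr\}.$$

**Theorem 8.** For all sufficiently large $k$, the modules $D^p(\mathcal A_k(E))(pkh)$ and $\Omega^p(\mathcal A_k(-E))(-pkh)$ are the fibres at $\kappa=k$ and $\kappa=-k$ of one flat family with constant graded Betti numbers.

*Proof.* For each $\gamma\in E$, choose an alcove $C_\gamma$ separated from $C_0$ by the hyperplane $\gamma=0$. Choose a gallery from $C_0$ to $C_\gamma$. Let $\gamma_1,\dots,\gamma_m$ be the affine roots of the walls it crosses, signed so that each increases at its crossing. Put
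$$T_\gamma(\kappa)=Y_{\gamma_1}(\kappa)\cdots Y_{\gamma_m}(\kappa).$$
Write $*$ for the inverse transpose. Proposition 7 gives
$$\Theta_{C_\gamma}=\Theta_{C_0}T_\gamma(k),\qquad \Theta_{C_\gamma}^*=\Theta_{C_0}^*T_\gamma(-k).\tag{7}$$

For $\kappa\in\mathbb C$, let $M(\kappa)$ consist of the elements $f\in\operatorname{Frac}(S)\otimes\Lambda^pV$ such that:

- $f$ is regular at every height-one prime other than the primes $(\gamma-\kappa z)$, $\gamma\in E$;
- $(\Lambda^pT_\gamma(\kappa))^{-1}f$ is regular at $(\gamma-\kappa z)$ for each $\gamma\in E$.

The modules $D^p(\mathcal A)$ and $\Omega^p(\mathcal A)$ are reflexive, so they are the intersections of their localizations at height-one primes. Each localization depends only on whether the prime defines a hyperplane of $\mathcal A$.

For large $k$, each of the hyperplanes $\gamma=k$ and $\gamma=-k$ belongs to exactly one of $\operatorname{Shi}_k(C_0)$ and $\operatorname{Shi}_k(C_\gamma)$. By (7), multiplication by $\Lambda^p\Theta_{C_0}$ and by $\Lambda^p\Theta_{C_0}^*$ therefore gives isomorphisms
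$$M(k)\cong D^p(\mathcal A_k(E))(pkh),\qquad M(-k)\cong\Omega^p(\mathcal A_k(-E))(-pkh).$$

It remains to study $M(\kappa)$ for general $\kappa$. Clear denominators by putting
$$P_\gamma=\prod_i(\gamma_i-\kappa z)^p\,(\Lambda^pT_\gamma(\kappa))^{-1}.$$
This matrix has entries in $S[\kappa]$. Discard the finitely many $\kappa$ at which two of the forms $\gamma-\kappa z$, $\gamma_i\pm\kappa z$ are proportional without being proportional for all $\kappa$. Then the order $e_\gamma$ of $\prod_i(\gamma_i-\kappa z)^p$ along $\gamma=\kappa z$ is independent of $\kappa$.

Let $N$ be $p$ times the largest gallery length. It bounds the pole orders of elements of $M(\kappa)$. Multiplication by $\prod_{\gamma\in E}(\gamma-\kappa z)^N$ identifies $M(\kappa)$, up to a fixed degree shift, with the kernel of
$$(P_\gamma)_\gamma:\ S\otimes\Lambda^pV\longrightarrow\bigoplus_{\gamma\in E}\bigl(S/(\gamma-\kappa z)^{N+e_\gamma}\bigr)\otimes\Lambda^pV.$$
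With suitable shifts on the target, this is the specialization of one graded map of finitely generated $S[\kappa]$-modules, where $\deg\kappa=0$.

By generic freeness, the source, target and cokernel of that map are flat over a nonempty open subset of the $\kappa$-line. There the kernel is flat and commutes with specialization. A finite graded free resolution of the kernel then specializes to a resolution of every fibre. The Betti numbers of the fibres are determined by the ranks of finitely many matrices of regular functions of $\kappa$. These ranks are constant outside a finite set. ∎

For Theorem B, take $E=\{\alpha-cz:\alpha\in\Phi^+,\ 1\le c\le j-1\}$. For large $k$,
$$\mathcal A_k(E)=\mathcal A^{[1-k,\,k+j-1]},\qquad\mathcal A_k(-E)=\mathcal A^{[j-k,\,k]}.$$
Use $k=a+1$ in the first arrangement and $k=a+j$ in the second. ∎

## 5. Proof of Theorem C

Put $k=a+2$ and $\mathcal A=\mathcal A^{[2-k,k]}$. Let $N=D(\mathcal A)/zD(\mathcal A)$. It embeds in $\bar S\otimes V$, and $\operatorname{pd}_{\bar S}N=\operatorname{pd}_SD(\mathcal A)$. We compare $N$ with an explicit module.

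For $\Sigma\subseteq\Phi^+$, let $D_\Sigma$ consist of the $\theta\in\bar S\otimes V$ with $\alpha^{2k-1}\mid\theta(\alpha)$ for $\alpha\in\Sigma$, and $\alpha^{2k}\mid\theta(\alpha)$ for the other positive roots. Then $N\subseteq D_{\Phi^+}$. Let $\Omega_\Sigma$ be the $\bar S$-module of logarithmic 1-forms of the central arrangement defined by $\Sigma$.

Identify $V^*$ with $V$, and extend $\Xi$ linearly over $\operatorname{Frac}\bar S$. It gives an isomorphism
$$\Xi:\Omega_\Sigma(-kh)\xrightarrow{\ \sim\ }D_\Sigma.\tag{8}$$
This is due to Abe and Yoshinaga [AY]. It also follows from (6): at the prime $(\alpha)$, for $\alpha\in\Sigma$, the element $\Xi(\alpha^\vee)/\alpha$ generates the length-one module $D_\Sigma/D_\varnothing$.

For each subsystem of type $B_2$, with positive long roots $\lambda,\mu$, call $\tau=\{\lambda,\mu,(\lambda+\mu)/2\}$ a *triple*. Define
$$L=\sum_{\alpha\in\Phi^+}\Omega_{\{\alpha\}}+\sum_\tau\Omega_\tau,\qquad N'=\Xi(L)=\sum_\alpha D_{\{\alpha\}}+\sum_\tau D_\tau.$$

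**Lemma 9.** In type $F_4$, we have $N_{\mathfrak p}=N'_{\mathfrak p}$ for every prime $\mathfrak p\subset\bar S$ of height at most two.

*Proof.* Localizing at $\mathfrak p$, or at $(\mathfrak p,z)$ in $S$, discards the conditions from roots outside $\mathfrak p$. So it suffices to prove $N=N'$ for root systems of types $A_1$, $A_1\times A_1$, $A_2$ and $B_2$. In the first two cases both modules equal $D_{\Phi^+}$.

In type $A_2$, the module $\Omega_{\Phi^+}$ has a basis in degrees $-2,-1$. Its part of degree $-1$ has dimension three and is spanned by the forms $d\alpha/\alpha$. So $N'$ is generated by the three-dimensional space $(D_{\Phi^+})_{3k-1}$. By Theorem A, so is $N$.

In type $B_2$, write the positive roots as $x,y,x+y,x+2y$, so that $\tau=\{x,x+y,x+2y\}$. Put
$$\eta=\frac{x\,dy-y\,dx}{xy(x+y)(x+2y)}.$$
Then $\Omega_{\Phi^+}$ has basis $dx/x,\eta$, and $\Omega_\tau$ has basis $dx/x,y\eta$. Their quotient is $\mathbb C[x]\eta$. So there is a unique graded module between them of colength two in $\Omega_{\Phi^+}$. It is $L$, because $dy/y-dx/x=(x+y)(x+2y)\eta$.

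We use the following result [Y05, Theorem 3.2]. For an affine line arrangement, the image of $D$ in the derivation module of the multiarrangement at infinity has colength $\chi(0)-d_1d_2$, where $d_1,d_2$ are the degrees of a basis of that module.

We have $\chi(\mathcal A^{[1,1]},t)=t^2-4t+5$, so (1) gives $\chi(\mathcal A,0)=(4k-2)^2+1$. By (8), $D_{\Phi^+}$ has a basis in degrees $4k-3,4k-1$. Thus $N$ has colength two in $D_{\Phi^+}$.

The line $y=1-k$ meets $\mathcal A$ in the $4k-3$ points with $x=2-k,\dots,3k-2$. Adding this line gives an arrangement with
$$\chi(0)=(4k-2)^2+1+(4k-3)=(4k-2)(4k-1).$$
Its module at infinity is $D_\tau$, which has a basis in degrees $4k-2,4k-1$. So the colength for the larger arrangement is zero, and $D_\tau\subseteq N$. The uniqueness above now gives $N=N'$. ∎

**Lemma 10.** In type $F_4$, the module $L$ has projective dimension two at the origin and at most one at every other point.

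*Proof.* Put $e_\alpha=d\alpha/\alpha$. Rescale the roots of a triple $\tau$ to linear forms $u,v,w$ with $u+v+w=0$, and put
$$\omega_\tau=\frac{u\,dv-v\,du}{uvw}.$$
The $e_\alpha$ and $\omega_\tau$ generate $L$. They satisfy two kinds of relations:

- $\sum c_\alpha\alpha e_\alpha=0$, for $(c_\alpha)$ in a basis of the space of linear relations $\sum c_\alpha\alpha=0$;
- $u\omega_\tau-e_w+e_v=0$ and $v\omega_\tau-e_u+e_w=0$, for each triple $\tau$.

These generate all relations. Indeed, $\omega_\tau$ has order $-2$ along $u=v=0$, while every other generator has order at least $-1$ there. So the coefficient of $\omega_\tau$ in any relation lies in $(u,v)$, and it can be removed using relations of the second kind. In what remains, the coefficient of $e_\alpha$ is divisible by $\alpha$. This leaves a combination of relations of the first kind.

For each $\tau$, take $v$ times its first relation minus $u$ times its second. The result is $ue_u+ve_v+we_w$, a combination of relations of the first kind. This gives one second syzygy for each triple. They form a basis of all second syzygies, because $u,v$ are coprime and the relations of the first kind are independent.

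We thus have a free resolution of length two. At a point $x^0$, the kernel of its last matrix is the space of linear dependencies among the relations $u+v+w=0$ of those triples that vanish at $x^0$. The projective dimension at $x^0$ is two exactly when this space is nonzero.

If $x^0\ne0$, the roots vanishing at $x^0$ form a proper parabolic subsystem. It contains more than one triple only in types $B_3$ and $C_3$. In those types each triple contains a root lying in no other triple of the subsystem: a long root in $B_3$, and a short root in $C_3$. So the relations are independent.

For $x^0=0$, choose coordinates in which the positive roots include
$$(1,\pm1,\pm1,\pm1),\quad(1,\pm1,0,0),\quad(1,0,\pm1,0),\quad(1,0,0,\pm1).$$
These are the eight vertices and six face centres of a cube. Each of the twelve face diagonals gives a triple. The space of relations among these fourteen roots has dimension $14-4=10$, so the twelve relations are dependent. ∎

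Now suppose that $\operatorname{pd}D(\mathcal A)\le1$. By the Auslander–Buchsbaum formula, $N$ has depth at least two at every prime of height at least three. By Lemma 10 the same is true of $N'$, since $\dim\bar S=4$.

A finitely generated torsion-free module is the intersection of its localizations at the primes where its depth is at most one. So both $N$ and $N'$ are the intersections of their localizations at primes of height at most two. Lemma 9 gives $N=N'$. This contradicts $\operatorname{pd}N'=2$, and Theorem C follows. ∎

## References

- **[AF]** T. Abe, D. Faenzi, *On the projective dimension of some deformations of Weyl arrangements*, arXiv:2601.10466.
- **[AFV]** T. Abe, D. Faenzi, J. Vallès, *Logarithmic bundles of deformed Weyl arrangements of type $A_2$*, Bull. Soc. Math. France 144 (2016); arXiv:1405.0998.
- **[AM]** T. Abe, S. Murai, *Residue ideals of hyperplane arrangements*, arXiv:2606.16091.
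- **[AT]** T. Abe, H. Terao, *Simple-root bases for Shi arrangements*, J. Algebra 422 (2015); arXiv:1111.3510.
- **[AY]** T. Abe, M. Yoshinaga, *Coxeter multiarrangements with quasi-constant multiplicities*, J. Algebra 322 (2009).
- **[At]** C. A. Athanasiadis, *Extended Linial hyperplane arrangements for root systems and a conjecture of Postnikov and Stanley*, J. Algebraic Combin. 10 (1999).
- **[HT]** J. Herzog, Y. Takayama, *Resolutions by mapping cones*, Homology Homotopy Appl. 4 (2002).
- **[LW]** A. Lazar, M. L. Wachs, *The homogenized Linial arrangement and Genocchi numbers*, Comb. Theory 2 (2022); arXiv:1910.07651.
- **[OT]** P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.
- **[PS]** A. Postnikov, R. P. Stanley, *Deformations of Coxeter hyperplane arrangements*, J. Combin. Theory Ser. A 91 (2000).
- **[SY]** D. Suyama, M. Yoshinaga, *The primitive derivation and discrete integrals*, SIGMA 17 (2021), 038.
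- **[Y02]** M. Yoshinaga, *The primitive derivation and freeness of multi-Coxeter arrangements*, Proc. Japan Acad. Ser. A 78 (2002).
- **[Y04]** M. Yoshinaga, *Characterization of a free arrangement and conjecture of Edelman and Reiner*, Invent. Math. 157 (2004).
- **[Y05]** M. Yoshinaga, *On the freeness of 3-arrangements*, Bull. London Math. Soc. 37 (2005).
- **[Y14]** M. Yoshinaga, *Freeness of hyperplane arrangements and related topics*, Ann. Fac. Sci. Toulouse Math. 23 (2014).
- **[Y18]** M. Yoshinaga, *Worpitzky partitions for root systems and characteristic quasi-polynomials*, Tohoku Math. J. 70 (2018).
- **[Z]** G. M. Ziegler, *Multiarrangements of hyperplanes and their freeness*, Contemp. Math. 90 (1989).
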